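# Four-quark content of the light scalar mesons for arbitrary mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixing models give the $a_0(980)$ a four-quark probability anywhere from 22% to over 90%. We determine what the masses imply for any number of $q\bar q$, four-quark and glueball states and any flavor-symmetric interaction. Given a one-sided bound on flavor breaking, we obtain the optimal lower bounds on the four-quark content of the $a_0(980)$ and the $K_0^*(700)$. With Breit–Wigner masses and an excess of 200 MeV per strange quark, they are 71% and 83%. The flavor $\bar 3\otimes3$ diquark–antidiquark component alone then exceeds 64% and 75%. The optimal $a_0(980)$ bound is extended to complex poles, and a bound on the light isoscalars is shown to survive any flavor-blind glueball mixing.

## I. Introduction

In the vector and tensor nonets the strange meson is heavier than the isovector. The lightest scalars come in the opposite order. The Breit–Wigner masses of the $a_0(980)$ and $a_0(1450)$ are $980\pm20$ and $1439\pm34$ MeV. Those of the $K_0^*(700)$, or $\kappa$, and of the $K_0^*(1430)$ are $845\pm17$ and $1425\pm50$ MeV [1]. The $\kappa$ pole lies lower still, at $648-280i$ MeV [2].

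Jaffe observed that a diquark–antidiquark nonet has such an inverted spectrum [3]. Black, Fariborz and Schechter mixed it with a $q\bar q$ nonet [4]. Vijande, Valcarce, Fernández and Silvestre-Brac solved the two- and four-body problems in a constituent quark model, mixed the solutions, and added a glueball [5]. Chiral and instanton versions of the mixing followed [6–8].

These studies disagree. The four-quark probability of the $a_0(980)$ is 22% in Ref. [5], 50% in Ref. [4], 76% in Ref. [6] and at least about 90% in Ref. [7]. Each number rests on a small basis and a particular interaction. In addition, Ref. [5] puts the $\kappa$ at 1113 MeV, above the $a_0(980)$. A single calculation cannot tell whether more states or better forces would cure this.

In this work we remove the dependence on the basis and on the flavor-symmetric dynamics. Section II defines the class of Hamiltonians and analyzes their flavor breaking. Section III treats in turn $q\bar q$ states, four-quark states, widths and glueballs. Section IV contains the conclusions.

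## II. SU(3) mixing Hamiltonian

Take any finite set of $J^P=0^+$ space–spin–color states of $q\bar q$ and $qq\bar q\bar q$, each with all the flavor wave functions allowed by the Pauli principle. Add any number of glueballs. The mass operator is
$$M=M_0+W .$$
Here $M_0$ is an arbitrary Hermitian $SU(3)$-invariant operator, containing the confining, spin-dependent and pair-creating forces. The term $W$ breaks $SU(3)$ and conserves isospin and strangeness. Neither is treated perturbatively. Everything below also holds with squared masses throughout.

Let $\mathcal H_a$ and $\mathcal H_K$ be the subspaces with the isospin and strangeness of $u\bar d$ and $u\bar s$, and let $M_a$, $M_K$ be the restrictions of $M$. The multiplets meeting $\mathcal H_K$ are $8$, $\overline{10}$ and $27$. Each contains one isovector of zero strangeness.

Sending each isodoublet to the isovector of its multiplet defines an isometry $J:\mathcal H_K\to\mathcal H_a$, with one free phase for each of the three representations. By Schur's lemma $JM_0=M_0J$. Hence
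$$M_K=J^\dagger M_aJ+D,\tag{1}$$
where $D$ depends on $W$ alone.

Let $\Pi$ be an orthogonal projector with $\Pi J=J\Pi$, for instance the projector $\Pi_4$ on four-quark states. Our dynamical assumption is
$$D\ \ge\ D_0\equiv\Delta_2(1-\Pi)-\Delta_4\Pi,\qquad \Delta_2+\Delta_4>0 .\tag{2}$$
Thus the normal splitting is at least $\Delta_2$, and the inverted splitting is at most $\Delta_4$. We now derive (2) in two cases.

**Lemma 1.** *Let $W=\Delta N_s$, where $\Delta>0$ and $N_s$ counts strange quarks plus strange antiquarks. Then (2) holds with $\Pi=\Pi_4$ and $\Delta_2=\Delta_4=\Delta$. It also holds with $\Delta_2=\Delta/3$, $\Delta_4=\Delta$ and $\Pi=\Pi_{\bar33}$, the projector on a flavor-antisymmetric diquark and antidiquark.*

*Proof.* On $q\bar q$ states $D=\Delta$. The four-quark flavor space splits into
$$\bar3\otimes3=1+8,\quad \bar3\otimes\bar6=8+\overline{10},\quad 6\otimes3=8+10,\quad 6\otimes\bar6=1+8+27 .$$
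Both $J$ and $N_s$ preserve each product. In each, the octet state with the flavor of $q_a\bar q^b$, $a\ne b$, is proportional to
$$\sum_c(q_aq_c\pm q_cq_a)(\bar q^c\bar q^b\pm\bar q^b\bar q^c),$$
with independent signs. The term $c$ has relative probability $(1\pm\delta_{ac})(1\pm\delta_{bc})$.

Let $x$ be the probability of $c=s$. In the order above,
$$x=1,\ \tfrac13,\ \tfrac13,\ \tfrac15\quad(u\bar d),\qquad\qquad x=0,\ \tfrac23,\ 0,\ \tfrac25\quad(u\bar s).$$
When a product has a second state with the same quantum numbers, it is the orthogonal combination of the components with and without the $s\bar s$ pair. In the basis (octet, second state),
$$N_s=n_0+2\begin{pmatrix}x&\sqrt{x(1-x)}\\ \sqrt{x(1-x)}&1-x\end{pmatrix},$$
with $n_0=0$ in $\mathcal H_a$ and $n_0=1$ in $\mathcal H_K$. Choosing the off-diagonal entries positive fixes the phases of $J$ on $\overline{10}$ and $27$. The $10$ has no state in $\mathcal H_K$.

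Subtracting, we find for the four products
$$\frac D\Delta=-1,\qquad \begin{pmatrix}5/3&0\\0&1/3\end{pmatrix},\qquad \frac13,\qquad \frac15\begin{pmatrix}7&2\sqrt6-4\\2\sqrt6-4&3\end{pmatrix}.$$
The last matrix has eigenvalues $1\pm\frac25\sqrt{11-4\sqrt6}$, both above $0.56$. Therefore $D=-\Delta$ on $\bar3\otimes3$, and $D\ge\Delta/3$ on all other four-quark states. ∎

The cost of a strange quark may also depend on the state. Call $W$ *flavor diagonal* if it preserves the number and flavors of the constituents and acts as a space–spin–color operator $W_S$ that depends only on the set $S$ of strange ones, with $W_\emptyset=0$. Mass-dependent kinetic and hyperfine terms are of this type.

**Lemma 2.** *Let $W$ be flavor diagonal, with $0\le\epsilon_-\le W_{S\cup\{i\}}-W_S\le\epsilon_+$ for $i\notin S$. Enlarge $\mathcal H_a$ and $\mathcal H_K$ to all states of net flavor $u\bar d$ and $u\bar s$, and let $J$ be the $SU(3)$ exchange $d\leftrightarrow s$. Then (1) and (2) hold with $\Delta_2=\epsilon_-$ and $\Delta_4=2\epsilon_+-\epsilon_-$. Here $\Pi$ projects on $us\bar s\bar d$ in $\mathcal H_a$ and on $ud\bar d\bar s$ in $\mathcal H_K$.*

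*Proof.* On a configuration with strange constituents $S$ and down constituents $S'$,
$$D=W_S-W_{S'}\ge|S|\epsilon_--|S'|\epsilon_+ .$$
The pair $(|S|,|S'|)$ is $(1,0)$ for $u\bar s$ and $uu\bar u\bar s$, $(3,0)$ for $us\bar s\bar s$, and $(1,2)$ for $ud\bar d\bar s$. ∎

Other sources of breaking, such as a flavor-dependent pair-creation vertex, are easily included. A further term in $D$ of norm at most $\beta$ preserves (2) after the replacement
$$\Delta_2\to\Delta_2-\beta,\qquad\Delta_4\to\Delta_4+\beta .\tag{3}$$

## III. Results

As in Refs. [4,5], we first identify eigenvalues with resonance masses. Let $m_1<m_2$ be the two lowest eigenvalues of $M_a$, and $m_\kappa$ the lowest of $M_K$. Assigning $m_1,m_2$ to the $a_0(980)$ and $a_0(1450)$ assumes that $\mathcal H_a$ has no other level below $m_2$, exotic levels included.

Let $\psi$ and $\phi$ be unit eigenvectors for $m_1$ and $m_\kappa$. Define
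$$P_a=\|\Pi\psi\|^2,\qquad P_\kappa=\|\Pi\phi\|^2,$$
$$\delta=m_1-m_\kappa,\qquad g=m_2-m_\kappa,\qquad p=\frac{\Delta_2+\delta}{\Delta_2+\Delta_4}.\tag{4}$$
The Breit–Wigner masses give $\delta=135$ MeV and $g=594$ MeV.

### A. The $q\bar q$ sector

Without four-quark states $J$ is unitary, and $m_\kappa-m_1$ lies between the extreme eigenvalues of $D$. If $D\ge0$, no number of radial excitations can invert the spectrum.

One may instead leave the $\kappa$ out and pair the $a_0(980)$ with the $K_0^*(1430)$, as in Ref. [9]. The same observation then requires an eigenvalue of $D$ of at least 445 MeV. We keep the $\kappa$ in what follows.

### B. Including four-quark states

**Theorem 1.** *If (2) holds and $g>\Delta_4$, then*
$$P_\kappa\ge p,\qquad\qquad P_a\ge p\,\frac{g-\Delta_4}{g-\delta}.\tag{5}$$

*Proof.* We use a rank-one comparison, as in classical lower bounds on eigenvalues [10]. With $E=m_2$ and $A=m_2-m_1$,
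$$M_a\ge E-A\,|\psi\rangle\langle\psi| .\tag{6}$$
Note that $g=E-m_\kappa$ and $\delta=g-A$. Inserting (1), (2) and (6) in $m_\kappa=\langle\phi|M_K|\phi\rangle$ gives
$$\langle\phi|g+D_0|\phi\rangle\le A\,|\langle J^\dagger\psi|\phi\rangle|^2 .\tag{7}$$
The left side is positive and equals $g+\Delta_2-(\Delta_2+\Delta_4)P_\kappa$. The right side is at most $A$. This proves the first bound.

Since $g+D_0>0$, the Cauchy–Schwarz inequality gives
$$|\langle J^\dagger\psi|\phi\rangle|^2\le\langle J^\dagger\psi|(g+D_0)^{-1}|J^\dagger\psi\rangle\,\langle\phi|g+D_0|\phi\rangle .$$
Now $J^\dagger$ is a contraction that commutes with $\Pi$. Together with (7), this yields
$$\frac{P_a}{g-\Delta_4}+\frac{1-P_a}{g+\Delta_2}\ \ge\ \frac1A .\tag{8}$$
Solving for $P_a$ proves the second bound. ∎

These bounds cannot be improved. Call a *nonet model* one whose quark states are any number of $q\bar q$ and $\bar3\otimes3$ nonets, with a cost per strange constituent of $\Delta_2$ and $\Delta_4$, respectively. In such a model $J$ is unitary, $\Pi=\Pi_4$ and $D=D_0$. Every Hermitian $M_a$ arises from some $M_0$.

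**Theorem 2.** *Let $-\Delta_2<\delta<\Delta_4<g$. Every nonet model with masses $m_1,m_2,m_\kappa$ satisfies*
$$p\,\frac{g-\Delta_4}{g-\delta}\ \le\ P_a\ \le\ p\ \le\ P_\kappa\ \le\ p\,\frac{g+\Delta_2}{g+\delta+\Delta_2-\Delta_4}.\tag{9}$$
*Every value other than $p$ in either interval is attained by such a model.*

*Proof.* Identify the two spaces through $J$. The variational inequality $m_\kappa\le m_1+\langle\psi|D_0|\psi\rangle$ gives $P_a\le p$.

Next, $(M_a-m_1)(M_a-m_2)\ge0$ and $M_a\phi=(m_\kappa-D_0)\phi$. Hence $\langle\phi|(D_0+\delta)(D_0+g)|\phi\rangle\ge0$, that is,
$$(1-P_\kappa)\,p\,(g+\Delta_2)\ge P_\kappa(1-p)(g-\Delta_4).$$
This is the last inequality of (9). The other two are Theorem 1.

For the converse, take $E\ge m_2$ and $g'=E-m_\kappa$. With one nonet of each type, set
$$M_a=E-(E-m_1)|\psi\rangle\langle\psi|,\qquad \psi=(\sqrt{1-P},\sqrt P),\qquad P=p\,\frac{g'-\Delta_4}{g'-\delta}.$$
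Then (8) is an equality with $g'$ in place of $g$ and $A=E-m_1$. It follows that $(g'+D_0)^{-1}\psi$ is an eigenvector of $M_K$ with eigenvalue $m_\kappa$. By the trace, the other eigenvalue is higher by $g'+\delta+\Delta_2-\Delta_4>0$.

The probabilities $P_a$ and $P_\kappa$ are the outer members of (9) with $g'$ in place of $g$. They move continuously to $p$ as $E\to\infty$. For $E>m_2$, an uncoupled $q\bar q$ nonet supplies the isovector level $m_2$. ∎

Consider the additive case of Lemma 1. Any inversion, $\delta>0$, forces the $\kappa$ to be more than half four-quark, whatever the value of $\Delta$. The $a_0(980)$ is forced to be more than half four-quark precisely when
$$\Delta<\sqrt{\delta g}\simeq283\ \text{MeV}.$$

The unmixed spectrum of Ref. [5] suggests the size of $\Delta$. Its $1P$ and $2P$ $q\bar q$ splittings are 229 and 181 MeV, and its inverted four-quark splitting is 227 MeV. For $\Delta=200$ MeV, all nonet models satisfy
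$$0.71<P_a<0.84,\qquad 0.83<P_\kappa<0.92 .\tag{10}$$
By Lemma 1 the lower limits persist when all the other flavor multiplets are present. The $\bar3\otimes3$ probabilities then exceed 0.64 and 0.75. By Lemma 2 the limit 0.71 also applies to the hidden-strangeness probability of the $a_0(980)$. Table I shows the dependence on the inputs.

Imposing the $K_0^*(1430)$ mass does not narrow (10). In the models just constructed, all excited isodoublets lie at or above 1574 MeV. One can add an uncoupled $\bar3\otimes3$ nonet with its isodoublet at 1425 MeV and its isovector at 1625 MeV.

That mass does constrain the number of four-quark multiplets. Let $m_{\kappa'}$ and $P_{\kappa'}$ refer to the second isodoublet, and put $\delta'=m_2-m_{\kappa'}$. The sum of the expectation values of $M_a$ in two orthonormal vectors is at least $m_1+m_2$ [11]. Applying this to the images under $J$ of the two lowest isodoublets, and using (1) and (2), gives
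$$P_\kappa+P_{\kappa'}\ \ge\ \frac{2\Delta_2+\delta+\delta'}{\Delta_2+\Delta_4}.\tag{11}$$
With a single four-quark nonet the left side is at most 1. Such a model therefore needs $\Delta_4-\Delta_2\ge\delta+\delta'=149\pm66$ MeV, however many $q\bar q$ nonets it contains.

At the central masses, additive breaking thus requires a second four-quark multiplet, as proposed in Ref. [12]. This conclusion is lost if the $a_0(1450)$ is as light as 1290 MeV, the lower end of its pole range [1].

Let us compare with the literature. The two-nonet scheme of Ref. [4] is the extremal case of Theorem 2. Its squared masses give $(\Delta_2,\Delta_4,\delta,g)=(0.167,\,0.426,\,0.202,\,1.351)$ GeV$^2$. The outer members of (9) are then 0.50 and 0.73, in agreement with its mixing angles of $45^\circ$ and $31^\circ$. Theorem 1 adds that, at fixed masses and flavor breaking, no further states can lower $P_a$.

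Equation (8) also bears on the heavy $\kappa$ of Ref. [5]. Take the values found there, $P_a=0.22$, $m_1=985$ MeV and $m_2=1381$ MeV, with $(\Delta_2,\Delta_4)=(180,230)$ MeV. Then $m_\kappa>968$ MeV for every $M_0$.

The vertices of Ref. [5] break $SU(3)$ by 95 MeV. Even with $\beta=95$ MeV in (3), the observed masses require $P_a>0.31$. With flavor breaking of this size, an $a_0(980)$ that is 78% $q\bar q$ is incompatible with the observed $\kappa$.

Other approaches use near-threshold compositeness [13], the dependence on the number of colors [14], or tetraquark operators on the lattice [15]. They address different quantities. In particular, our four-quark space contains both molecular and compact configurations, and $\bar3\otimes3$ refers to flavor, not color.

### C. Including the widths

Since the $\kappa$ is very broad, we now use energy-independent effective Hamiltonians
$$H_a=M_a-iG_a,\qquad H_K=M_K-iG_K,\qquad G_a,G_K\ge0 .$$
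Equations (1) and (2) are kept. No flavor relation is assumed between the decay matrices $G_a$ and $G_K$.

Let $m_j-i\gamma_j$, $j=1,\dots,n$, with $n\ge2$, be all the eigenvalues of $H_a$. Let $\psi$ be a unit right eigenvector for $j=1$. Let $\phi$ be a unit right eigenvector of $H_K$ with eigenvalue $m_\kappa-i\gamma_\kappa$. The probabilities $P_a$ and $P_\kappa$ are defined as before.

For $E<\min_{j\ge2}m_j$, set
$$\Theta(E)=\sum_{j\ge2}\arctan\frac{\gamma_j}{m_j-E},\qquad A(E)=E-m_1+\gamma_1\tan\Theta(E).$$
Call such an $E$ *admissible* if $\Theta(E)<\pi/2$.

**Lemma 3.** *For admissible $E$,*
$$N(E)\equiv M_a-E+A(E)|\psi\rangle\langle\psi|\ge0 .$$
*If $G_a$ has rank one and all $\gamma_j>0$, then $N(E)$ has a null vector.*

*Proof.* The compression $M'-iG'$ of $H_a$ to $\psi^\perp$ has the eigenvalues with $j\ge2$. We first bound $G'$ by a standard argument on the phase of a determinant (compare Ref. [16]).

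Let $\mu$ be the lowest eigenvalue of $M'$, so that $\mu\le m_j$ for $j\ge2$. For $e<\mu$, let $\lambda_k\ge0$ be the eigenvalues of $(M'-e)^{-1/2}G'(M'-e)^{-1/2}$. Then
$$\prod_{j\ge2}(m_j-e-i\gamma_j)=\det(M'-e)\prod_k(1-i\lambda_k).$$
Both $\Theta(e)$ and $\sum_k\arctan\lambda_k$ are continuous and vanish as $e\to-\infty$, so they are equal. Whenever $\Theta(e)<\pi/2$, it follows that
$$G'\le\tan\Theta(e)\,(M'-e).\tag{12}$$

An admissible $E$ lies below $\mu$. Otherwise $\mu$ would be admissible, and letting $e\uparrow\mu$ in (12) would show that $G'$ annihilates a ground state of $M'$. Then $\mu$ would be an eigenvalue of $M'-iG'$, contradicting $\mu\le E<m_j$ for $j\ge2$. So (12) holds at $e=E$.

For $y\perp\psi$, the eigenvalue equation gives $\langle y|M_a|\psi\rangle=i\langle y|G_a|\psi\rangle$. Write $\tau=\tan\Theta(E)$ and $b=\langle y|M'-E|y\rangle$. Positivity of $G_a$ and (12) imply
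$$|\langle y|M_a|\psi\rangle|^2\le\gamma_1\langle y|G'|y\rangle\le\gamma_1\tau b .\tag{13}$$
Consequently, for any complex $x$,
$$\langle x\psi+y|N(E)|x\psi+y\rangle\ge\big(\sqrt{\gamma_1\tau}\,|x|-\sqrt b\big)^2\ge0 .$$

If $G_a$ has rank one, the first inequality in (13) is an equality. Only one $\lambda_k$ is nonzero, so the second is an equality for some $y\ne0$. A suitable modulus and phase of $x$ then give a null vector. ∎

**Theorem 3.** *For every admissible $E>m_\kappa+\Delta_4$, the bounds (5) hold with*
$$g=E-m_\kappa,\qquad \delta=m_1-m_\kappa-\gamma_1\tan\Theta(E),\tag{14}$$
*and $p=(\Delta_2+\delta)/(\Delta_2+\Delta_4)$.*

*Suppose also that all $\gamma_j>0$, that $m_1-m_\kappa<\Delta_4$, and that the bound on $P_a$ is positive for some $E$. Then its maximum over $E$ is the exact minimum of $P_a$ among all complex effective Hamiltonians with these poles that satisfy (1) and (2).*

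*Proof.* We still have $m_\kappa=\langle\phi|M_K|\phi\rangle$, and Lemma 3 supplies (6). The proof of Theorem 1 uses nothing else about $\psi$ and $\phi$, so the bounds follow.

We turn to optimality. The bound on $P_a$ tends to zero at the lower end of the range of $E$, and it is negative near the upper end. Its maximum $P_*$ is therefore reached at an interior point $E_*$. Since $\delta<\Delta_4$, we have $P_*<1$.

In a nonet model with $n$ nonets, including both types, choose a unit vector $\psi_*$ with $\|\Pi\psi_*\|^2=P_*$. Define
$$R(E)=\langle\psi_*|(E-m_\kappa+D_0)^{-1}|\psi_*\rangle,\qquad \chi=(E_*-m_\kappa+D_0)^{-1}\psi_* .$$
The bound on $P_a$ is equivalent to (8), so $A(E)R(E)\ge1$, with equality at $E_*$. Stationarity at $E_*$ gives
$$\frac{|\langle\psi_*|\chi\rangle|^2}{\|\chi\|^2}=-\frac{R^2}{R'}=\frac1{A'(E_*)} .$$

Now take $H_a$ upper triangular, with diagonal entries $m_j-i\gamma_j$ and entries $-2i\sqrt{\gamma_j\gamma_k}$ for $j<k$. This is the familiar one-channel form, and its $G_a$ has rank one. Let $\xi$ be a unit null vector of $N(E_*)$. The nonnegative function $\langle\xi|N(E)|\xi\rangle$ is stationary at $E_*$, so $|\langle\psi|\xi\rangle|^2=1/A'(E_*)$.

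The two overlaps agree. After a unitary transformation of $H_a$, we may therefore assume $\psi=\psi_*$ and $\xi\propto\chi$. Then
$$(M_a+D_0-m_\kappa)\chi=\big[1-A(E_*)R(E_*)\big]\psi_*=0 .$$
Thus $H_K=M_a+D_0-i\gamma_\kappa$ has the required pole, and $P_a=P_*$. ∎

As an illustration, take a model with four isovector poles. We use $989-40i$ and $1432-98i$ MeV [17], together with $1713-54i$ and $1931-136i$ MeV from the Breit–Wigner parameters of the $a_0(1710)$ and $a_0(1950)$ [1]. At $E=1250$ MeV one has $\Theta\simeq46.2^\circ$ and $A<303$ MeV. Further poles would increase $\Theta$ and weaken the bounds.

With the $\kappa$ pole of Ref. [2], the condition $P_\kappa\le1$ already requires $\Delta_4\ge299$ MeV. Pole masses therefore need stronger flavor breaking than Breit–Wigner masses. We take $\Delta_2=0$ and $\Delta_4=360$ MeV, roughly the distance between the $K\bar K$ and $K\pi$ thresholds. Then $P_\kappa>0.83$ and $P_a>0.66$, for any width of the $\kappa$. Other choices appear in Table I.

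### D. Including scalar glueballs

Glueballs do not enter $\mathcal H_a$ or $\mathcal H_K$, so the preceding results hold in their presence. They do mix with the isoscalars, but they cannot remove the four-quark content of the light ones.

**Theorem 4.** *Consider a Hermitian nonet model with $W=\Delta N_s$, $\delta>0$, any number of glueballs, and arbitrary $M_0$. For $F>m_\kappa+\Delta/2$, the four-quark probabilities $P_f$ of the isoscalar levels obey*
$$\sum_{m_f<F}P_f\ \ge\ \cos^2\!\left(\arccos\sqrt p+\arctan\varepsilon\right),\qquad \varepsilon=\frac{\Delta}{2(F-m_\kappa)} .\tag{15}$$

*Proof.* The variational principle for $M_a$, applied to $J\phi$, gives $P_\kappa\ge p>1/2$.

Let $\phi_8$ be the isoscalar octet partner of $\phi$. Every isodoublet has $N_s=1$, so $M_0\phi_8=(m_\kappa-\Delta)\phi_8$. Therefore
$$(M-m_\kappa)\phi_8=\Delta\,T\phi_8,\qquad T=N_s-1 .$$
On isoscalar nonet states $N_s$ is 0 or 2, so $T^2=1$. The operator $T$ commutes with $\Pi$. Its expectation value is $1/3$ in a $q\bar q$ octet and $-1/3$ in a $\bar3\otimes3$ octet.

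Write $\phi_8=f+h$, where $f$ is the projection on the levels below $F$. Then $\Delta\langle h|T\phi_8\rangle\ge(F-m_\kappa)\|h\|^2$, which is equivalent to $\|h-\varepsilon T\phi_8\|\le\varepsilon$.

Thus $f$ lies within a distance $\varepsilon$ of $v=(1-\varepsilon T)\phi_8$, and
$$\|\Pi v\|^2=P_\kappa\left(1+\tfrac23\varepsilon+\varepsilon^2\right),\qquad \|(1-\Pi)v\|^2=(1-P_\kappa)\left(1-\tfrac23\varepsilon+\varepsilon^2\right).$$
The angle between $v$ and the four-quark subspace is therefore at most $\arccos\sqrt p$. Also $\|v\|^2\ge1+\varepsilon^2$, so $f\neq0$ and its angle with $v$ is at most $\arctan\varepsilon$.

Both angles are below $\pi/4$. By the triangle inequality, $\|\Pi f\|^2/\|f\|^2$ is at least the right side of (15). The left side is the trace of $\Pi$ over a subspace containing $f$, so it is at least this ratio. ∎

Take $\Delta=200$ MeV, the Breit–Wigner masses, and $F=1200$ MeV. The only isoscalars observed below $F$ are the $f_0(500)$ and $f_0(980)$. Their four-quark probabilities then add up to more than 0.59, whatever the glueball masses and flavor-blind couplings. We do not claim that (15) is optimal.

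## IV. Conclusions

Reference [5] described the scalar mesons with one particular mixing of two- and four-quark states. We have found what every such description must satisfy once its flavor breaking is bounded. Three masses give the optimal lower bounds (5) on the four-quark content of the $a_0(980)$ and the $\kappa$, and the exact ranges (9) in nonet models. The optimal $a_0(980)$ bound extends to complex poles with arbitrary decay matrices. To our knowledge, these probabilities had previously been extracted from the masses only for a fixed, small set of states.

For additive breaking the inversion cannot occur without the flavor $\bar3\otimes3$ nonet. With Breit–Wigner masses and $\Delta<283$ MeV, it makes both the $\kappa$ and the $a_0(980)$ mainly four-quark states. This reverses their assignment in Ref. [5].

These are theorems about mixing Hamiltonians, not about QCD itself. Their numerical strength depends on the flavor-breaking input, as Table I shows. They do not include the energy dependence generated by thresholds, and they do not decide which isoscalar carries most of the glueball.

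---

**Table I.** Lower bounds from (5), rounded down. Energies are in MeV. The second row refers to $\Pi_{\bar33}$ and the others to $\Pi_4$. The last three rows use (14) with $E=1250$ MeV and $A=303$ MeV.

| Input | $\delta$ | $g$ | $\Delta_2$ | $\Delta_4$ | $P_\kappa\ge$ | $P_a\ge$ |
|---|---|---|---|---|---|---|
| Breit–Wigner masses, additive breaking | 135 | 594 | 200 | 200 | 0.83 | 0.71 |
| Same, $\bar3\otimes3$ component only | 135 | 594 | 200/3 | 200 | 0.75 | 0.64 |
| Each mass moved adversely by its error | 98 | 543 | 200 | 200 | 0.74 | 0.57 |
| $m_2=1290$ | 135 | 445 | 200 | 200 | 0.83 | 0.66 |
| Splittings as in Ref. [5] | 135 | 594 | 180 | 230 | 0.76 | 0.60 |
| Same, with $\beta=95$ | 135 | 594 | 85 | 325 | 0.53 | 0.31 |
| Poles, $m_\kappa=648$ [2] | 299 | 602 | 0 | 360 | 0.83 | 0.66 |
| Same, larger $\Delta_4$ | 299 | 602 | 0 | 450 | 0.66 | 0.33 |
| Poles, $m_\kappa=702$ [18] | 245 | 548 | 0 | 360 | 0.68 | 0.42 |
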